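\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\calH}{\mathcal H}
\newcommand{\calB}{\mathcal B}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\addr}{\mathrm{addr}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}

\begin{document}

\title{Hardness of learning junction trees of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability distribution has \emph{treewidth} at most $k$ if it factorizes over the bags of a tree decomposition of width $k$. We study the following problem: given samples from a distribution of treewidth $k$, find a nearby distribution of treewidth $k$. For $k=1$ this is solved by the Chow--Liu algorithm. For fixed $k\geq2$, the known polynomial time algorithms need an extra assumption, such as strong connectivity. Our main result is that without such an assumption there is no polynomial time algorithm for any $k\geq2$, unless $\NP=\RP$. The alphabet and the accuracy are constant, and for $k\geq20$ the variables can be binary. The problem remains hard when the output may be much wider: we rule out any constant width for $k=4$ over a suitable constant alphabet, and width $ck^{3/2}$ for binary variables and large $k$. As a corollary, Bayesian networks of bounded in-degree with an unknown chordal skeleton cannot be learned properly in polynomial time.
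\end{abstract}

\maketitle

\section{Introduction}

A joint distribution of many random variables becomes manageable once it is written as a product of small factors arranged along a tree. Such a representation, called a junction tree, has linear size, and marginals can be computed from it by dynamic programming. In practice, one sees only samples, and the tree has to be found. This paper is about the complexity of finding it when it is promised to exist.

A \emph{tree decomposition} of a finite set $V$ is a tree $T$ with a \emph{bag} $B_x\subseteq V$ for each node $x$, such that the bags containing any given $v\in V$ form a non-empty subtree. Its \emph{width} is $\max_x|B_x|-1$. A distribution $P$ on $\Sigma^V$ \emph{factorizes} over $T$ if
\[
P(z)=\prod_{x}\psi_x(z|_{B_x})
\]
for some non-negative functions $\psi_x$. The \emph{treewidth} of $P$ is the least width of such a decomposition. For example, a product distribution has treewidth $0$, and a Markov chain has treewidth at most $1$.

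Fix an alphabet $\Sigma$, an accuracy $\varepsilon>0$ and numbers $k\leq w$. A \emph{$(k,w)$-learner} is a randomized algorithm that receives independent samples from a distribution $P$ on $\Sigma^n$ of treewidth at most $k$, and runs in time polynomial in $n$. With probability at least $2/3$, it must output a tree decomposition of width at most $w$ over which some distribution $Q$ with $\dtv(P,Q)\leq\varepsilon$ factorizes. Here $\dtv$ is the total variation distance. By Pinsker's inequality, every efficient proper PAC-learner for treewidth $k$ in Kullback--Leibler divergence is a $(k,k)$-learner.

The algorithm of Chow and Liu~\cite{CL} is a $(1,1)$-learner, see~\cite{Hof,BGPV,DP}. For larger $k$, Narasimhan and Bilmes~\cite{NB} find conditional independences by minimizing mutual information with Queyranne's algorithm~\cite{Que}, and assemble them by dynamic programming. Their guarantee requires $P$ to be \emph{strongly connected}: the parts left by each separator must be far from splitting further. Chechetka and Guestrin~\cite{CG} give a polynomial time algorithm under an assumption of the same kind. To our knowledge, it has been open since then whether the assumption can be dropped, as it can for trees. We show that it cannot.

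\begin{thm}\label{thm:main1}
Assume $\NP\neq\RP$.
\begin{enumerate}[(i)]
\item For every $k\geq2$, there is no $(k,k)$-learner with $|\Sigma|=2^{3k+2}$ and $\varepsilon=1/5$.
\item For every $k\geq20$, there is no $(k,k)$-learner with $|\Sigma|=2$ and $\varepsilon=1/40$.
\end{enumerate}
\end{thm}

Srebro~\cite{Sre} proved that finding a maximum likelihood network of treewidth $k\geq2$ is NP-hard. In that result the data are arbitrary, and need not come from a distribution of treewidth $k$. The hardness results of~\cite{CHM,BCGM} concern exact representation by Bayesian networks with few parameters. Choo \emph{et al.}~\cite{CYBC} point out that hardness of exact recovery does not carry over to PAC-learning.

Since the treewidth of a graph is computable in polynomial time when it is bounded, one might hope to escape Theorem~\ref{thm:main1} by allowing a somewhat wider output. Our next two results exclude this.

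\begin{thm}\label{thm:main2}
Assume $\NP\neq\RP$. For every $w\geq4$ there is a finite alphabet over which there is no $(4,w)$-learner with $\varepsilon=1/5$.
\end{thm}

\begin{thm}\label{thm:main3}
Assume $\NP\neq\RP$. There is $c>0$ such that, for every sufficiently large $k$, there is no $(k,ck^{3/2})$-learner with $|\Sigma|=2$ and $\varepsilon=2^{-k}$.
\end{thm}

We make two remarks. First, $k$, $w$, $\Sigma$ and $\varepsilon$ are constants in all three theorems, and the degree of the running time may depend on them arbitrarily. Second, the theorems remain true for learners that only have to succeed on strictly positive distributions.

The proofs go through hypergraphs. A \emph{support} of a hypergraph is a graph on the same vertices in which every hyperedge induces a connected subgraph. Supports of small treewidth were studied for combinatorial auctions by Conitzer, Derryberry and Sandholm~\cite{CDS}, and Gottlob and Greco~\cite{GG} showed that it is NP-hard to decide if there is one of treewidth $3$. A hypergraph defines a distribution, but its alphabet grows exponentially with the number of hyperedges through a vertex. Most of our work goes into keeping this number constant, while creating an arbitrarily large gap in the treewidth.

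We do not settle the binary case for small $k\geq2$. Also, the alphabet in Theorem~\ref{thm:main2} depends on $w$, and we believe that this is necessary.

\begin{conj}
For every $k$ and $\Sigma$ there is $w$ such that a $(k,w)$-learner exists for every $\varepsilon>0$.
\end{conj}

\noindent\textbf{Paper Outline.}
Section~\ref{sec:prop} attaches two distributions to a hypergraph and relates their treewidth to supports (Lemmas~\ref{lem:large} and~\ref{lem:binary}). Section~\ref{sec:red} contains the reductions (Propositions~\ref{prop:exact} and~\ref{prop:gap}). In Section~\ref{sec:app} we deduce Theorems~\ref{thm:main1}--\ref{thm:main3} and the corollary on Bayesian networks.

\section{Properties of hypergraph distributions}\label{sec:prop}

A hypergraph $\calH$ on $V$ is \emph{$m$-colored} if each hyperedge has a color in $[m]$, and hyperedges of the same color are disjoint. A set may occur with several colors, and then counts as several hyperedges. We write $\sw(\calH)$ for the least treewidth of a support of $\calH$. A tree decomposition of $V$ \emph{supports} $\calH$ if the graph joining the vertices that share a bag is a support. Thus $\sw(\calH)$ is also the least width of a decomposition that supports $\calH$.

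Singleton hyperedges do not affect supports. So in this section we assume that each color class is a partition of $V$, and we let $e_j(v)$ be the hyperedge of color $j$ containing $v$. We let $U_e$ be independent uniform bits, one for each hyperedge $e$.

Suppose that $Q$ factorizes over $T$, and that its variables are partitioned into sets $A,B,S$ so that no bag meets both $A$ and $B$. Then $A$ and $B$ are independent given $S$ under $Q$, because after fixing $S$ each factor depends on only one of them. The next lemma turns a failure of such an independence into a lower bound on distance.

\begin{lem}\label{lem:far}
Let $P,Q$ be distributions on the same finite set. Let $\alpha,\beta$ be $0/1$ random variables, $Y$ a random variable, and $E$ an event determined by $Y$. Suppose that $\alpha$ and $\beta$ are independent given $Y$ under $Q$. Suppose that under $P$, on the event $E$, we have $\alpha=\beta$ and $\alpha$ is uniform given $Y$. Then $\dtv(P,Q)\geq P(E)/4$.
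\end{lem}

\begin{proof}
Let $g(y)$ be a most likely value of $\alpha$ given $Y=y$ under $Q$, chosen arbitrarily if $Q(Y=y)=0$. By conditional independence, $Q(E,\alpha\neq\beta)\geq Q(E,\alpha\neq g(Y))$. With $\delta:=\dtv(P,Q)$, we get
\[
P(E)/2=P(E,\alpha\neq g(Y))\leq Q(E,\alpha\neq\beta)+\delta\leq2\delta.\qedhere
\]
\end{proof}

\subsection{Large alphabets}

Let $P_\calH$ be the joint distribution of the variables
\[
X_v:=(U_{e_1(v)},\dots,U_{e_m(v)})\in\{0,1\}^m,\qquad v\in V.
\]
This is known in information theory as a hypergraphical source. The mutual information $I(X_A;X_B\mid X_S)$ equals the number of hyperedges that meet $A$ and $B$ but not $S$. Hence each conditional independence of $P_\calH$ is easy to test. The difficulty will lie in choosing a family of them that fits into one tree.

\begin{lem}\label{lem:large}
Let $\calH$ be an $m$-colored hypergraph and $T$ a tree decomposition of $V$.
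\begin{enumerate}[(i)]
\item If $T$ supports $\calH$, then $P_\calH$ factorizes over $T$.
\item If $Q$ factorizes over $T$ and $\dtv(P_\calH,Q)<1/4$, then $T$ supports $\calH$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The distribution $P_\calH$ is uniform on the configurations in which $X_u$ and $X_v$ agree in coordinate $j$ whenever $e_j(u)=e_j(v)$. As $T$ supports $\calH$, it is enough to impose this for $u,v$ in a common bag.

(ii) Otherwise some hyperedge $e$, say of color $j$, splits into non-empty sets $A,B$ such that no bag meets both. Pick $u\in A$ and $v\in B$. Let $\alpha,\beta$ be the $j$th coordinates of $X_u,X_v$, and let $Y:=X_{V\setminus e}$. Under $P_\calH$ we have $\alpha=\beta=U_e$, which is independent of $Y$. Lemma~\ref{lem:far}, with $E$ the whole space, gives a contradiction.
\end{proof}

\subsection{Binary variables}

To obtain binary variables, we reveal only one random color, and split each revealed bit into $W$ shares. Assume that $m=2^s$, and identify the colors with $\{0,1\}^s$. Let $J$ be a uniform color, independent of the bits $U_e$. Given $J$ and these bits, choose independently for each $v\in V$ uniform bits $Z_{v,1},\dots,Z_{v,W}$ subject to
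\[
Z_{v,1}+\dots+Z_{v,W}=U_{e_J(v)}\pmod 2.
\]
We call these bits the \emph{shares} of $v$, and their sum the \emph{parity} of $v$. Let $P^W_\calH$ be the joint distribution of the $s$ bits of $J$ and of all the shares.

\begin{lem}\label{lem:binary}
Let $\calH$ be a $2^s$-colored hypergraph, and let $1\leq W\leq w+1$.
\begin{enumerate}[(i)]
\item The treewidth of $P^W_\calH$ is at most $W(\sw(\calH)+1)+s-1$.
\item Suppose that $Q$ factorizes over a decomposition $T$ of width at most $w$, and that $\dtv(P^W_\calH,Q)<2^{-s-2}$. From $T$ one can compute in polynomial time a decomposition that supports $\calH$ and has bags of size at most $(w+1)/W$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In an optimal decomposition that supports $\calH$, replace each vertex by its shares, and add the bits of $J$ to every bag. Given $J=j$, the shares are uniform subject to the parity being constant on each hyperedge of color $j$. As before, this condition can be checked bag by bag. The normalizing constant depends only on $j$.

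(ii) Let $T_v$ be the subtree of $T$ whose bags contain all the shares of $v$. Fix a hyperedge $e$ of color $j$ with $|e|\geq2$. We will apply Lemma~\ref{lem:far} twice with $E:=\{J=j\}$, which has probability $2^{-s}$.

First, $T_v$ is non-empty for each $v\in e$. If not, by the Helly property of subtrees, two shares $Z,Z'$ of $v$ lie in no common bag. Let $Y$ consist of all the other variables, and pick $u\in e\setminus\{v\}$. Let $\alpha:=Z$, and let $\beta$ be the sum modulo $2$ of the parity of $u$ and the shares of $v$ other than $Z$. Under $Q$, these are independent given $Y$. Under $P^W_\calH$ they agree on $E$, and $\alpha$ is uniform given $Y$ because flipping both $Z$ and $Z'$ preserves the distribution. This contradicts Lemma~\ref{lem:far}.

Second, the intersection graph of the subtrees $T_v$, $v\in e$, is connected. If not, some edge $xx'$ of $T$ lies in none of these subtrees and separates two of them, say $T_u$ and $T_v$. Let $Y$ consist of $J$ and the variables in $B_x\cap B_{x'}$. Let $\alpha,\beta$ be the parities of $u,v$. Under $Q$ they are independent given $Y$, and under $P^W_\calH$ they agree on $E$. Every vertex of $e$ has a share outside $Y$. Flipping one such share for each vertex of $e$ preserves the distribution conditioned on $E$, fixes $Y$ and flips $\alpha$. Again this contradicts Lemma~\ref{lem:far}.

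Now use the bags $\{v\mid x\in T_v\}$, for $x$ a node of $T$. A vertex with $T_v$ empty lies only in singleton hyperedges, and gets a new bag of its own.
\end{proof}

\section{Reductions}\label{sec:red}

We now show that $\sw(\calH)$ is hard to compute, and then hard to approximate, for hypergraphs with a constant number of colors. We use the following standard facts on tree decompositions of graphs. Every clique is contained in a bag, and the intersection of two adjacent bags separates the two sides. Treewidth does not increase under taking minors or gluing graphs along a clique. A graph of treewidth less than $t$ on $N$ vertices has fewer than $tN$ edges and no $K_{t+1}$ minor.

\subsection{Exact treewidth via bin packing}

In \textsc{Bin Packing} we are given positive integers $a_1,\dots,a_r,b,d$ in unary with $\sum_ia_i=db$. We ask if the $a_i$ can be split into $d$ groups of sum $b$. This problem contains \textsc{3-Partition}, and so is NP-complete~\cite{GJ}.

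\begin{prop}\label{prop:exact}
For every $k\geq2$, it is NP-hard to decide whether a $(3k+2)$-colored hypergraph $\calH$ satisfies $\sw(\calH)\leq k$.
\end{prop}

\begin{proof}
Given an instance of \textsc{Bin Packing}, let $\tau_1\cdots\tau_n$ be the word
\[
(01)^b\,2\,(01)^b\,2\cdots2\,(01)^b
\]
with $d$ factors $(01)^b$. Note that consecutive letters differ. We create $n$ vertices called \emph{helpers}, each with a type in $\{0,1,2\}$. For each $i\in[r]$ there is a path of $2a_i$ helpers with types $(01)^{a_i}$, and there are $d-1$ further helpers of type $2$.

Let $N:=(2n+1)(k-1)$. We add \emph{spine} vertices $p_1,\dots,p_N$ and two \emph{anchors} $p_0,p_{N+1}$. A \emph{window} is a set of $k-1$ consecutive spine vertices. We cut the spine into $2n+1$ disjoint windows, called \emph{blocks} and numbered from left to right. The hyperedges are:
\begin{enumerate}[(a)]
\item the pairs $\{p_i,p_j\}$ with $0<j-i\leq k-1$, and the edges of the helper paths;
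\item for each residue $\rho$ modulo $k+1$, the set $R_\rho$ of all helpers, both anchors, and the spine vertices $p_i$ with $i\equiv\rho$;
\item for each type $\sigma$, the set $F_\sigma$ of all helpers of type $\sigma$ and all spine vertices, except those in a block $2j$ with $\tau_j=\sigma$.
\end{enumerate}
The pairs $\{p_i,p_j\}$ with a given difference form disjoint paths, so $2(k-1)$ colors suffice for (a). In total we use $3k+2$ colors.

Suppose that the packing exists. Then we can order the helpers as $h_1,\dots,h_n$ so that $h_j$ has type $\tau_j$ and the ends of each helper edge are consecutive. We build a sequence of $k$-sets, each made of a window and one other vertex. Start with block $1$ and $p_0$. For $j=1,\dots,n$, replace the non-spine vertex by $h_j$, and then slide the window one step at a time from block $2j-1$ to block $2j+1$. Finally, replace $h_n$ by $p_{N+1}$. The unions of consecutive sets form a path decomposition of width $k$, and each pair in (a) lies in a bag. Every set of the sequence meets every $R_\rho$ and every $F_\sigma$, so these hyperedges are connected too. Hence $\sw(\calH)\leq k$.

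Conversely, let $G$ be a support with a tree decomposition $T$ of width at most $k$. We may assume that adjacent bags are distinct, so they share at most $k$ vertices. The sets $K:=\{p_0,\dots,p_{k-1}\}$ and $K':=\{p_{N-k+2},\dots,p_{N+1}\}$ are cliques. Let $x_1,\dots,x_\ell$ be a path in $T$ from a bag containing $K$ to a bag containing $K'$. Put
\[
S_0:=K,\qquad S_i:=B_{x_i}\cap B_{x_{i+1}}\quad(0<i<\ell),\qquad S_\ell:=K'.
\]
Each $S_i$ has size at most $k$, and meets every connected set that meets both $K$ and $K'$. Moreover, each vertex lies in $S_i$ for an interval of indices $i$.

We claim that each $S_i$ consists of a window and one non-spine vertex. The spine contains $k-1$ disjoint paths from its first block to its last, so $S_i$ has at least $k-1$ spine vertices. Since $S_i$ meets all $k+1$ sets $R_\rho$, it also has a non-spine vertex. Thus it has exactly $k-1$ spine vertices. If they were not consecutive, the rest of the spine would be connected and would meet $K$ and $K'$. This proves the claim.

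Next, the windows of $S_{i-1}$ and $S_i$ are equal or differ by one step. Both sets lie in $B_{x_i}$, so the windows share at least $k-2$ vertices, which settles the case $k\geq3$. For $k=2$, suppose that $B_{x_i}=\{p_u,p_v,h\}$, where $v\geq u+2$ and $h$ is not on the spine. The set $I:=\{p_{u+1},\dots,p_{v-1}\}$ is connected, so the bags meeting it lie in one component of $T-x_i$. The adjacent bag in that component contains $p_u$ and $p_v$, and hence does not contain $h$. So $\{p_u,p_v\}$ separates $I$ from $h$. But some $R_\rho$ meets $I$, contains $h$ and avoids $p_u$ and $p_v$, a contradiction.

It follows that every window occurs. Let $i_j$ be the first index at which the window is block $2j$, so that $i_1<\dots<i_n$. Since $S_{i_j}$ meets $F_{\tau_j}$, its non-spine vertex $h_j$ is a helper of type $\tau_j$. If $h_j=h_l$ with $j<l$, then $h_{j+1}=h_j$, although their types differ. So $h_1,\dots,h_n$ lists every helper once. For $l\geq j+2$, the set $S_{i_{j+1}}$ separates $h_j$ from $h_l$, so they are not adjacent. Therefore each helper path occupies consecutive positions of the list. Each factor $(01)^b$ is then a union of helper paths, and this is a packing.
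\end{proof}

\subsection{Isolated demands via set splitting}

We first obtain a large gap for an auxiliary problem. We start from the following result.

\begin{thm}[H\aa stad~\cite{Has}]\label{thm:hastad}
Given a family of $4$-element subsets of a set $X$, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item[\textup{Yes:}] Some $2$-coloring of $X$ leaves no set monochromatic.
\item[\textup{No:}] Every $2$-coloring of $X$ leaves at least a $1/9$ fraction of the sets monochromatic.
\end{itemize}
\end{thm}

A \emph{typed hypergraph} is a $3$-colored hypergraph with two disjoint sets of special vertices, the \emph{demands} and the \emph{relays}. Each special vertex has a type in $[\theta]$, and every other vertex shares a hyperedge with a special vertex. A demand is \emph{isolated} in a support if it is adjacent to no demand and no relay of its own type.

\begin{lem}\label{lem:typed}
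For every $t\geq5$ there are $\theta=2^{O(t)}$ and a randomized polynomial time algorithm that maps an instance of Theorem~\ref{thm:hastad} to a typed hypergraph $\calB$ with $\theta$ types, such that:
\begin{enumerate}[(i)]
\item in the Yes case, $\calB$ has a support of treewidth at most $2$ in which every demand is adjacent to a relay of its type;
\item in the No case, with probability at least $9/10$, every support of $\calB$ of treewidth less than $t$ has an isolated demand.
\end{enumerate}
\end{lem}

A constant number of types cannot name the sets of the instance, so we name them by random words. To show that a word cannot be imitated, we need the well-known fact that there are only exponentially many unlabelled graphs of bounded treewidth. We prove the version that we use.

\begin{lem}\label{lem:count}
Consider loopless digraphs on $\nu$ vertices with two kinds of arcs, and no repeated arc of either kind. Up to isomorphism, at most $(4t\cdot16^t)^\nu$ of them have an underlying graph of treewidth less than $t$.
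\end{lem}

\begin{proof}
Take a rooted tree decomposition with bags of size at most $t$. Color the vertices with $t$ colors so that no bag repeats a color. After inserting intermediate bags, we may assume that distinct vertices have distinct highest bags. The ancestor relation among these bags defines a rooted forest on the vertices.

If $u$ and $v$ are adjacent, then one of them, say $u$, is an ancestor of the other, and $u$ lies in all the bags between their highest bags. Hence $u$ is the nearest ancestor of $v$ having the color of $u$. So the digraph is determined by the forest, the colors, and the arcs between each vertex and its nearest ancestor of each color. There are at most $4^\nu$, $t^\nu$ and $16^{t\nu}$ choices, respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typed}]
Let the instance have $M$ sets, and assume that they cover $X$. Put
\begin{gather*}
r:=90t^2(t+1),\qquad \kappa:=4t\cdot16^t,\qquad \gamma:=6r(r+1)\kappa^2,\qquad\theta:=4\gamma^2,\\
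N:=5Mt(t+1),\qquad L:=(r+1)\lceil\log_2N\rceil+4.
\end{gather*}
For each pair $\pi\subseteq\{0,\dots,t\}$, each $a\in\pi$ and each set $C$ of the instance, we create a path $(\pi,a,C)$ of $L$ demands, called a \emph{lock}. For each $x\in C$, this lock has a \emph{key} $(\pi,a,C,x)$, which is a path of $L$ relays. There are $N$ paths in total. Each lock gets an independent uniform word in $[\theta]^L$. This word gives the types along the lock and along its four keys.

The paths are collected into disjoint \emph{groups}. The group $\Gamma_a$ consists of the vertices of all locks $(\cdot,a,\cdot)$ and one new vertex, its \emph{center}. The group $\Gamma_{\pi,x}$ consists of the vertices of all keys $(\pi,\cdot,\cdot,x)$ and a new center. The hyperedges of $\calB$ are the edges of the paths, which take two colors, and the groups, which take one.

\smallskip
(i) For each $\pi$, fix a coloring $\chi_\pi:X\to\pi$ with no monochromatic set. For each lock $(\pi,a,C)$, choose $x\in C$ with $\chi_\pi(x)=a$, and join each vertex of the lock to the corresponding vertex of the key $(\pi,a,C,x)$. This forms a ladder. Join each center to the first vertex of every path in its group. We obtain a support in which every demand is adjacent to a relay of its type.

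Delete the unused keys and all of each ladder except its first rung. Each remaining component contains the center of at most one group $\Gamma_a$, and is a forest without it. So the remaining graph has treewidth at most $2$. The ladders and unused keys are glued to it along edges and vertices, which preserves this bound.

\smallskip
(ii) Consider a lock $\Lambda$ and a set $\mathcal P$ of at most $r$ other paths, none of which is a key of $\Lambda$. Let $\phi$ map each vertex $v$ of $\Lambda$ to a vertex $\phi(v)\neq v$ of $\Lambda$ or of a path in $\mathcal P$. We call $\phi$ \emph{thin} if $\Lambda$, the paths in $\mathcal P$ and the edges $v\phi(v)$ form a graph of treewidth less than $t$. This does not depend on the random words. We claim that with probability at least $9/10$, no thin map preserves types.

Fix $\Lambda$ and $\mathcal P$, and let us count the thin maps. The part $I$ of the image outside $\Lambda$ can be chosen in at most $\sum_{i\leq L}\binom{rL}{i}\leq(3r)^L$ ways. Contract each path in $\mathcal P$ to a path on its vertices in $I$, and delete it if there are none. Orient all paths from first to last vertex, and add the arcs $(v,\phi(v))$ as a second kind. This digraph has at most $2L$ vertices and treewidth less than $t$. By Lemma~\ref{lem:count}, it belongs to one of at most $2\kappa^{2L}$ isomorphism classes. Given $I$ and the class, $\phi$ is determined once we know which directed path of the first kind is which. This leaves at most $(r+1)!\leq(r+1)^L$ choices. Hence there are at most $\gamma^L$ thin maps.

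Now fix $\phi$ and the words on $\mathcal P$, which are independent of the word on $\Lambda$. Consider the graph on the vertices of $\Lambda$ formed by those edges $v\phi(v)$ that stay in $\Lambda$. If $\phi$ preserves types, then the type is constant on each component, and is prescribed on each singleton component. There are at most $L/2$ other components. So $\phi$ preserves types with probability at most $\theta^{-L/2}=(2\gamma)^{-L}$. As there are at most $N^{r+1}$ pairs $(\Lambda,\mathcal P)$, the total probability is at most $N^{r+1}2^{-L}\leq1/16$. This proves the claim.

Assume that no thin map preserves types, and suppose that $G$ is a support of treewidth less than $t$ with no isolated demand. Call a lock \emph{closed} if $G$ has no edge between it and its own keys. A closed lock is adjacent to more than $r$ other paths. Indeed, sending each of its vertices to a neighbor of the same type would otherwise give a thin map that preserves types. Contracting each path and deleting the centers yields a minor with $N$ vertices, and so with fewer than $tN$ edges. Hence there are fewer than $2tN/r=M/9$ closed locks.

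Fix $\pi=\{a,b\}$, and suppose that no group $\Gamma_{\pi,x}$ is adjacent to both $\Gamma_a$ and $\Gamma_b$. Color $x$ with $a$ if $\Gamma_{\pi,x}$ is adjacent to $\Gamma_a$, and with $b$ otherwise. If all of $C$ has color $a$, then the lock $(\pi,b,C)$ is closed. If all of $C$ has color $b$, then $(\pi,a,C)$ is closed. In the No case this gives at least $M/9$ closed locks, which is too many.

Thus each pair of the groups $\Gamma_0,\dots,\Gamma_t$ is linked by its own group $\Gamma_{\pi,x}$. Since groups are disjoint and connected, $G$ has a $K_{t+1}$ minor, a contradiction.
\end{proof}

\subsection{Extension to arbitrary supports}

It remains to make isolated demands expensive. We do this by nesting $t$ levels of copies of $\calB$, so that a chain of isolated demands produces a clique minor.

\begin{prop}\label{prop:gap}
For every $t\geq5$ there are $m=2^{O(t^2)}$ and a randomized polynomial time algorithm that maps an instance of Theorem~\ref{thm:hastad} to an $m$-colored hypergraph $\calH$. In the Yes case, $\sw(\calH)\leq4$. In the No case, $\sw(\calH)\geq t$ with probability at least $9/10$.
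\end{prop}

\begin{proof}
Let $\calB$ be given by Lemma~\ref{lem:typed}. We arrange the vertices of $\calH$ in a rooted tree. Some of them are called \emph{hubs}, and some have an \emph{address}, which is a word over $[\theta]$.

The root is a hub with empty address. Each hub $a$ of depth less than $t$ receives as children the vertices of a new copy $\calB_a$ of $\calB$. The address of a demand or relay of $\calB_a$ is $\addr(a)$ followed by its type. The demands of $\calB_a$ are hubs. In addition, each hub $p$ receives one child $y_{p,a}$ for each proper ancestor $a$ of $p$. This child is a \emph{terminal} of $p$, and has the same address as $p$. Let $D(p)$ consist of $p$ and its descendants. The hyperedges are:
\begin{enumerate}[(a)]
\item the hyperedges of all the copies $\calB_a$;
\item for each hub $p$, the set $Y(p)$ consisting of $p$ and its terminals;
\item for each hub $a$ and each word $\omega$ of length at most $t$ that properly extends $\addr(a)$, the set
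\begin{align*}
E(a,\omega):=\{a\}&\cup\{\text{relays }u\in D(a)\mid\addr(u)\text{ is a prefix of }\omega\}\\
&\cup\{y_{p,a}\mid\addr(p)=\omega\}.
\end{align*}
\end{enumerate}
Here a word counts as a prefix of itself. Four colors suffice for (a) and (b). Since $E(a,\omega)\subseteq D(a)$, we can color this hyperedge by $\omega$ and the depth of $a$. So $m\leq4+t^2\theta^t=2^{O(t^2)}$. For fixed $t$, the size of $\calH$ is polynomial.

In the Yes case, put the support from Lemma~\ref{lem:typed}(i) on each copy. For each demand $p$, let $p^*$ be an adjacent relay of the same type in the same copy. Join each hub $p$ to all its children, and if $p$ is not the root, join $p^*$ to these children too. The children of $p$ induce a graph of treewidth at most $2$, so together with $p$ and $p^*$ they induce one of treewidth at most $4$. These pieces are glued along the edges $pp^*$. Hence the whole graph has treewidth at most $4$.

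The hyperedges in (a) and (b) are connected. Let $u\in E(a,\omega)\setminus\{a\}$, and let $p$ be its parent. If $p=a$, then $u$ is adjacent to $a$. Otherwise, $u$ is adjacent to $p^*$, which lies in $E(a,\omega)$ and has smaller depth than $u$. So $E(a,\omega)$ is connected, and $\sw(\calH)\leq4$.

Now assume the conclusion of Lemma~\ref{lem:typed}(ii), and suppose that $G$ is a support of $\calH$ of treewidth less than $t$. We first check, from the deepest hubs upwards, that each $D(p)$ is connected in $G$. The terminals of $p$ are connected to $p$ within $Y(p)$. A relay $u$ of $\calB_p$ is connected to $p$ within $E(p,\addr(u))$. For a demand $p'$ of $\calB_p$, the connected set $D(p')$ meets $E(p,\addr(p'))$ in $y_{p',p}$. Every other vertex of $\calB_p$ shares a hyperedge of $\calB_p$ with a demand or a relay.

Let $a$ be a hub of depth less than $t$. Contract $D(p)$ into $p$ for each demand $p$ of $\calB_a$, and delete the remaining vertices outside $\calB_a$. This minor of $G$ is a support of $\calB_a$, so it has an isolated demand. Starting from the root $p_0$, we thus find hubs $p_0,\dots,p_t$ such that, for each $h<t$, the hub $p_{h+1}$ is a demand of $\calB_{p_h}$ with the following property:
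\begin{itemize}
\item[($*$)] $D(p_{h+1})$ is adjacent to no relay of $\calB_{p_h}$ of the same type as $p_{h+1}$, and to no set $D(p')$ where $p'$ is another demand of $\calB_{p_h}$ of that type.
\end{itemize}

Fix $0\leq j<i\leq t$. We claim that $y:=y_{p_i,p_j}$ is adjacent to $p_j$. Let $\omega:=\addr(p_i)$. The set $E(p_j,\omega)$ is connected and contains $y$ and $p_j$, so it contains a neighbor $u$ of $y$. Suppose that $u\neq p_j$. Then $u$ is a relay whose address is a prefix of $\omega$, or a terminal with address $\omega$. Comparing the lengths of addresses, we see that $y$ is the only vertex of $E(p_j,\omega)$ in $D(p_i)$. Hence $u\in D(p_h)\setminus D(p_{h+1})$ for some $h$ with $j\leq h<i$.

The vertex $u$ is not $p_h$, and it is not a terminal of $p_h$ since $h<i$. So it is a relay of $\calB_{p_h}$, or it lies in $D(p')$ for a demand $p'\neq p_{h+1}$ of $\calB_{p_h}$. In both cases, the type of this relay or demand is letter $h+1$ of $\omega$, which is the type of $p_{h+1}$. As $y\in D(p_{h+1})$, this contradicts ($*$) and proves the claim.

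The sets $Y(p_0),\dots,Y(p_t)$ are therefore disjoint, connected and pairwise adjacent. They form a $K_{t+1}$ minor of $G$, a contradiction.
\end{proof}

\section{Application to learning}\label{sec:app}

The three theorems are proved in the same way. Given an instance of an NP-hard problem, we build $\calH$ as in Section~\ref{sec:red}. We can sample from $P_\calH$ and $P^W_\calH$ without knowing a support. We run the learner on such samples for its allotted time, and in the binary case we convert its output as in Lemma~\ref{lem:binary}(ii). We accept if the result supports $\calH$ and has width at most a threshold, given below.

In each case, Yes instances will be accepted with probability at least $2/3$, and No instances with probability at most $1/10$. This gives $\NP\subseteq\mathsf{BPP}$, which implies $\NP=\RP$~\cite{Ko}.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
For (i), use Proposition~\ref{prop:exact}, the distribution $P_\calH$ and the threshold $k$. If $\sw(\calH)\leq k$, then $P_\calH$ has treewidth at most $k$, and a successful output supports $\calH$, both by Lemma~\ref{lem:large}. If $\sw(\calH)>k$, we never accept.

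For (ii), use Proposition~\ref{prop:exact} for treewidth $2$, so that $\calH$ is $8$-colored. Take $P^W_\calH$ with $s=3$ and $W:=\lfloor(k-2)/3\rfloor\geq6$, and the threshold $2$. If $\sw(\calH)\leq2$, then the distribution has treewidth at most $3W+2\leq k$. Since $1/40<2^{-5}$ and $k+1\leq3W+5<4W$, Lemma~\ref{lem:binary} converts a successful output into a decomposition that supports $\calH$ and has bags of size at most $3$. If $\sw(\calH)>2$, we never accept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Use Proposition~\ref{prop:gap} with $t:=w+1$, the distribution $P_\calH$ over $\Sigma=\{0,1\}^m$, and the threshold $w$. In the Yes case, Lemma~\ref{lem:large} shows that we accept whenever the learner succeeds. In the No case, $\sw(\calH)>w$ with probability at least $9/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Choose an integer $C\geq1$ such that $2^{Ct^2}$ colors suffice in Proposition~\ref{prop:gap} for all $t\geq5$. For large $k$, let
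\[
t:=\bigl\lfloor\sqrt{k/(6C)}\bigr\rfloor\geq5,\qquad W:=s:=Ct^2,\qquad w:=Wt.
\]
Then $w\geq ck^{3/2}$ for an absolute constant $c>0$, so it is enough to rule out a $(k,w)$-learner. Use $P^W_\calH$ and the threshold $t-1$. In the Yes case, the distribution has treewidth at most $5W+s-1\leq k$. Since $2^{-k}<2^{-s-2}$ and $(w+1)/W<t+1$, Lemma~\ref{lem:binary} converts a successful output into a decomposition of width at most $t-1$ that supports $\calH$. In the No case, with probability at least $9/10$ there is no such decomposition.
\end{proof}

Let us justify the remark on positivity from the introduction. If $P=\prod_x\psi_x$, then the distribution $P_\lambda$ proportional to $\prod_x(\psi_x+\lambda)$ is strictly positive for $\lambda>0$. It factorizes over the same decomposition, and tends to $P$ as $\lambda\to0$. The learner's number of samples is bounded independently of $\lambda$. So, given samples from $P$, a learner for positive distributions has accuracy $\varepsilon+\eta$ with probability at least $2/3-\eta$, for every $\eta>0$. All the bounds on $\varepsilon$ above are strict, and the proofs go through.

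We close with Bayesian networks. Bhattacharyya \emph{et al.}~\cite{BGGSV} give a polynomial time proper learner for networks of bounded in-degree whose skeleton (the underlying undirected graph) is a \emph{known} chordal graph. They note that no hardness result was available for an unknown skeleton.

\begin{cor}
Let $d\geq2$ and $|\Sigma|=2^{3d+2}$. Let $\mathcal C$ be the class of Bayesian networks over $\Sigma$ with a chordal skeleton and in-degree at most $d$. Unless $\NP=\RP$, no polynomial time algorithm, given samples from a network in $\mathcal C$, finds with probability at least $2/3$ a network in $\mathcal C$ within total variation distance $1/5$.
\end{cor}

\begin{proof}
Take $\calH$ from Proposition~\ref{prop:exact} with $k=d$. If $\sw(\calH)\leq d$, then $P_\calH$ factorizes over a chordal graph with cliques of size at most $d+1$. Orienting this graph by a perfect ordering shows that $P_\calH\in\mathcal C$ (see~\cite{Lau}).

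Let $Q\in\mathcal C$ be within distance $1/5$ of $P_\calH$. Its skeleton is chordal with cliques of size at most $d+1$, so it has treewidth at most $d$. We claim that it is a support of $\calH$. Suppose that a hyperedge $e$ of color $j$ is disconnected. In a topological order of the network, let $u$ be the first vertex of $e$, and let $v$ be the first vertex of a component of $e$ that avoids $u$. Then $v$ has no parent in $e$. Under $Q$, the variables $X_u$ and $X_v$ are independent given the parents of $v$. Applying Lemma~\ref{lem:far} to their $j$th coordinates gives $\dtv(P_\calH,Q)\geq1/4$, a contradiction.

Hence we can decide whether $\sw(\calH)\leq d$ by running the algorithm and testing whether its output is a network in $\mathcal C$ whose skeleton is a support.
\end{proof}

\end{document}
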